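\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{{#1}^{\textnormal{op}}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\PSh}[1]{\widehat{#1}}
\newcommand{\Cat}{\textnormal{Cat}}
\newcommand{\CAT}{\textnormal{CAT}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\SET}{\textnormal{SET}}
\newcommand{\Eff}{\textnormal{Eff}}
\newcommand{\Sub}{\textnormal{Sub}}
\newcommand{\El}{\textnormal{El}}
\newcommand{\res}{\textnormal{res}}
\newcommand{\ran}{\textnormal{ran}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iso}{\cong}
\newcommand{\ladj}{\dashv}
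\newcommand{\mono}{\rightarrowtail}

\begin{document}

\title{Size and cocompleteness in 2-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two old questions about the size of cocomplete objects are answered.
A locally small category whose Yoneda embedding has a left exact left
adjoint is shown to be a Grothendieck topos, with no restriction on its
set of objects. The same Giraud theorem is proved in every 2-topos of
presheaves of categories, including that of globular categories.
In the other direction, the categories in the effective topos are shown
to form a 2-topos whose classifying object is both small and cocomplete.
Thus a topos can contain a strongly complete internal category which is
not a preorder. Finally, stack completions in the effective topos are
shown not to be internal in general.
\end{abstract}

\section{Introduction}

Yoneda structures were introduced by Street and Walters \cite{SW78} so that
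colimits, and the size conditions which accompany them, could be discussed
inside a 2-category. Building on Street's cosmoi, Weber \cite{Web06} obtains
such a structure from any \emph{2-topos}: a finitely complete cartesian closed
2-category with a duality involution and a classifying discrete opfibration
$\tau:\Omega_{\bullet}\to\Omega$. One regards $\Omega$ as the category of sets
and $\PSh A=[A^{\circ},\Omega]$ as the presheaves on $A$. An object $A$ is
\emph{admissible} when its homs are classified by $\tau$, and \emph{small} when
$\PSh A$ is admissible as well. No cardinals appear in these definitions. That
they give the expected small objects in $\CAT$ is a theorem of Freyd and Street
\cite{FS95}.

This paper concerns two further questions, both older than the notion of
2-topos. They ask how large, and how small, a cocomplete object can be.

The first is whether Grothendieck toposes can be recognised from the Yoneda
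structure alone. A locally small category is \emph{lex total} when its Yoneda
embedding has a left exact left adjoint. Every Grothendieck topos is lex total.
Street \cite{Str81}, extending an unpublished argument of Freyd, proved the
converse under an extra hypothesis: every object must be a quotient of one from
a set no larger than the universe of small sets. Size hypotheses have
accompanied lex totality ever since, as in \cite{LW12}. They refer to a cardinal
which a Yoneda structure does not provide, and to our knowledge it has remained
open whether they are needed. We prove that they are not:
\emph{the lex total categories are exactly the Grothendieck toposes}.
More generally, in the 2-topos $[\op\C,\CAT]$ for any small $\C$, the lex total
objects are exactly the localisations of presheaves on small objects. This
covers the globular categories which motivate \cite{Web06}.

The second question is whether a cocomplete object can itself be small. In
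$\CAT$ this forces it to be a preorder \cite{Fre64}. Hyland \cite{Hyl88},
following a suggestion of Moggi, showed that in the effective topos $\Eff$ the
internal category of partial equivalence relations is complete in a weak sense:
limits exist after passing to a cover. The cocompleteness of a Yoneda structure
is of the strong kind, given by actual adjoint functors. The distinction was
analysed by Hyland, Robinson and Rosolini \cite{HRR90}; see also \cite{Rob89}
and \cite{vO02}. Hyland's category is strongly complete among the assemblies,
but not in $\Eff$. Its stack completion is strongly complete, but comes as an
indexed category and not as an internal one. We know of no earlier answer to
the resulting question, whether any topos contains a strongly complete internal
category other than a preorder. We prove that
\emph{the effective topos contains one}, namely the category of discrete subsets
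of $\nabla\N$. It is the classifying object of a 2-topos in which presheaves are
cocomplete and every admissible object, including $\Omega$, is small.

The two answers depend on opposite things. The first uses the well-orderings
available in $\SET$ to build presheaves which a total category cannot absorb.
The second uses the fact that a choice made on global points extends to a map
into $\nabla\N$.

The necessary background is recalled in section(\ref{sec:prelim}). In
section(\ref{sec:gen}) generators are found for a wide class of total
categories, and in section(\ref{sec:giraud}) the Giraud theorem is deduced as
theorem(\ref{thm:giraud}). The 2-topos with small $\Omega$ is constructed in
section(\ref{sec:eff}), where the main result is theorem(\ref{thm:eff}).
Section(\ref{sec:noclass}) marks the limit of that construction: no discrete
opfibration in $\Cat(\Eff)$ classifies all the families whose fibres are
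quotients of a two element set. For recent work on universes and size paradoxes
in 2-toposes with further axioms, see \cite{Hel26}.

We assume the axiom of choice and fix an inaccessible cardinal $\theta$. A set
is \emph{small} when its cardinality is less than $\theta$. We write $\Set$ for
the category of small sets, $\SET$ for a larger universe containing it, and
$\CAT$ for the 2-category of categories in $\SET$. A locally small category may
therefore have far more than $\theta$ objects. For such a category,
$\PSh{\ca E}=[\op{\ca E},\Set]$ consists of \emph{all} presheaves with small
values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Yoneda structures}
Let $\ca K$ be a 2-topos. We use the following from \cite[sections 3--5]{Web06}.
To say that $\tau$ is \emph{classifying} is to say that for each $A$, pulling
back $\tau$ is a fully faithful functor from $\ca K(A,\Omega)$ to the discrete
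opfibrations over $A$. Those in its essential image are \emph{classified by}
$\tau$. A map $f:B\to A$ is admissible when the 2-sided discrete fibration $f/A$
corresponds, under the duality involution, to a discrete opfibration classified
by $\tau$. It then has a hom $A(f,1):A\to\PSh B$. An object $A$ is admissible
when $1_A$ is, and then $y_A=A(1,1)$ is fully faithful and every map into $A$ is
admissible.

Given $i:M\to\PSh C$ and $f:C\to A$, with $C$ small and $M$ and $f$ admissible,
a colimit of $f$ weighted by $i$ is an admissible absolute left lifting of $i$
through $A(f,1)$. The object $A$ is \emph{cocomplete} when all of these exist.
If $A$ is admissible and $A(f,1)$ has a left adjoint $l$, then $li$ is such a
colimit. The 2-topos has \emph{cocomplete presheaves} when $\PSh A$ is
cocomplete for all small $A$.

\begin{proposition}\label{prop:ran}
\cite{SW78} \cite{Web06}
If $f:B\to A$ with $B$ small and $A$ admissible, then the restriction map
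$\res_f:\PSh A\to\PSh B$ has the right adjoint $\ran_f=\PSh B(A(f,1),1)$.
\end{proposition}

\subsection{Presheaves of categories}\label{subsec:psh}
Let $\C$ be a small category. The 2-topos $[\op\C,\CAT]$ is described in
\cite[sections 4 and 6]{Web06}. For $\C=1$ it is $\CAT$ with $\Omega=\Set$. For
$\C$ the globe category it is the 2-topos of globular categories, and $\Omega$
consists of the higher spans of sets.

An object $A$ is admissible iff each $A(c)$ is locally small, and small iff each
$A(c)$ is equivalent to a small category. Write $u^*$ for $A(u)$. For $c\in\C$
let $A_c$ be the following category:
\begin{itemize}
\item objects are pairs $(u,a)$ with $u:d\to c$ and $a\in A(d)$.
\item an arrow $(u',a')\to(u,a)$ consists of $v$ such that $uv=u'$, together
with an arrow $a'\to v^*a$.
\end{itemize}
Then $\PSh A(c)=[\op{A_c},\Set]$. For $u:d\to c$ the functor
$u^*:\PSh A(c)\to\PSh A(d)$ is restriction along the evident functor
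$A_d\to A_c$. The component of $y_A$ at $c$ sends $a$ to the presheaf
represented by $(1_c,a)$, and that of $\res_f$ is restriction along
$B_c\to A_c$.

\begin{definition}
Let $A$ be an admissible object of $[\op\C,\CAT]$.
\begin{enumerate}
\item $A$ is \emph{total} when $y_A$ has a left adjoint.
\item $A$ is a \emph{localisation} of $\PSh B$ when there is a fully faithful
map $A\to\PSh B$ with a left adjoint whose components preserve finite limits.
\item $A$ is \emph{lex total} when $y_A$ exhibits it as a localisation of
$\PSh A$.
\end{enumerate}
\end{definition}

In $\CAT$ the localisations of $\PSh B$ with $B$ small are the Grothendieck
toposes. The easy half of our Giraud theorem is well known.

\begin{proposition}\label{prop:easy}
If $B$ is small then every localisation $A$ of $\PSh B$ is lex total.
\end{proposition}
\begin{proof}
Let $l\ladj i$ exhibit the localisation and put $f=ly_B$. Then
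$A(f,1)\iso\PSh B(y_B,i)\iso i$. Since $i$ is fully faithful,
$\ran_f\,i\iso\PSh B(i,i)\iso y_A$. Thus $l\,\res_f$ is left adjoint to $y_A$ by
proposition(\ref{prop:ran}), and its components preserve finite limits.
\end{proof}

\section{Generators for total categories}\label{sec:gen}

In this section $\ca E$ is a total object of $\CAT$, and
$L\ladj y:\ca E\to\PSh{\ca E}$. Being reflective in $\PSh{\ca E}$, the category
$\ca E$ has small limits and colimits. Totality alone does not provide
generators: the ordered set $\theta+1$ is total. The following condition
excludes such examples.

\begin{definition}\label{def:collapse}
For a subobject $U'\mono U$ write $U/U'$ for the pushout of
$U\leftarrow U'\to 1$. We say that \emph{collapses are non-trivial} in $\ca E$
when $U/U'$ is not terminal for any proper subobject $U'$.
\end{definition}

\begin{example}\label{ex:collapse}
In an elementary topos or an abelian category the pushout square defining $U/U'$
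is also a pullback. If $U/U'$ is terminal it follows that $U'=U$. So collapses
are non-trivial in these categories.
\end{example}

\begin{definition}
A family $(U'_\alpha\mono U_\alpha)_{\alpha<\theta}$ of proper subobjects is
\emph{transient} when for each $W\in\ca E$ there is $\beta<\theta$ such that,
for all $\alpha\geq\beta$, every map $W\to U_\alpha$ factors through
$U'_\alpha$.
\end{definition}

The next lemma is in the spirit of Freyd's argument in \cite{Str81}. When there
are only $\theta$ objects, one can arrange transience by enumerating them. The
new work comes afterwards, in producing transient families without any such
enumeration.

\begin{lemma}\label{lem:transient}
If collapses are non-trivial in $\ca E$ then $\ca E$ has no transient family.
\end{lemma}
\begin{proof}
Suppose that there is one. Let $P_\alpha$ be the pushout of
$yU_\alpha\leftarrow yU'_\alpha\to 1$ in $\PSh{\ca E}$. Thus $P_\alpha(W)$
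consists of a base point together with the maps $W\to U_\alpha$ which do not
factor through $U'_\alpha$. Since $L$ preserves pushouts and $1=y1$, we have
$LP_\alpha\iso U_\alpha/U'_\alpha$, which is not terminal.

Let $P$ be obtained from the disjoint union of the $P_\alpha$ by identifying
their base points. By transience each $P(W)$ is small, so $P\in\PSh{\ca E}$.
Each $P_\alpha$ is a retract of $P$, by the map which sends the other summands
to the base point. Let $e_\alpha:P\to P$ be the corresponding idempotent. For
$\alpha\neq\gamma$ the composite $e_\alpha e_\gamma$ factors through $1$.

The set $\ca E(LP,LP)$ is small, so $Le_\alpha=Le_\gamma$ for some
$\alpha\neq\gamma$. Then $Le_\alpha=L(e_\alpha e_\gamma)$ factors through
$L1\iso 1$. Hence so does the identity of $LP_\alpha$. This makes $LP_\alpha$
terminal, a contradiction.
\end{proof}

Now suppose also that $\ca E$ is regular. The ordered set $\Sub(Y)$ of
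subobjects of $Y$ has small meets, and it has small joins, given by images of
maps out of coproducts.

\begin{proposition}\label{prop:wp}
If $\ca E$ is regular and its collapses are non-trivial, then $\Sub(Y)$ is small
for all $Y\in\ca E$.
\end{proposition}
\begin{proof}
We first show that $\Sub(Y)$ contains no strictly decreasing chain
$(U_\alpha)_{\alpha<\theta}$. Given one, put $U'_\alpha=U_{\alpha+1}$. For each
$g:W\to Y$ there is at most one $\alpha$ such that $g$ factors through
$U_\alpha$ but not through $U_{\alpha+1}$. As $\ca E(W,Y)$ is small and $\theta$
is regular, the family is transient, contrary to lemma(\ref{lem:transient}). It
follows that every weakly decreasing chain of length $\theta$ in $\Sub(Y)$ is
eventually constant.

Suppose that $\Sub(Y)$ is not small. We choose subobjects $U_\alpha$ of $Y$ by
recursion on $\alpha<\theta$. Let $F_\alpha$ be the set of meets of subsets of
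$\{U_\gamma:\gamma<\alpha\}$. Since $\theta$ is inaccessible, $F_\alpha$ is
small, and so is the set of joins of subsets of $F_\alpha$. Choose $U_\alpha$ to
be none of these joins. Let $U'_\alpha$ be the join of the members of $F_\alpha$
contained in $U_\alpha$. It is a proper subobject of $U_\alpha$.

Given $g:W\to Y$ put
\[ V_\alpha=\bigwedge\{U_\gamma : \gamma<\alpha
\textnormal{ and $g$ factors through }U_\gamma\}. \]
Then $V_\alpha\in F_\alpha$ and $g$ factors through $V_\alpha$. The $V_\alpha$
decrease weakly, so they are constant from some $\beta(g)<\theta$ onwards. If
$\alpha\geq\beta(g)$ and $g$ factors through $U_\alpha$, then
$V_\alpha=V_{\alpha+1}\leq U_\alpha$. Hence $V_\alpha\leq U'_\alpha$, and $g$
factors through $U'_\alpha$. For fixed $W$ the $\beta(g)$ are bounded below
$\theta$, because $\ca E(W,Y)$ is small. So the family is transient, which again
contradicts lemma(\ref{lem:transient}).
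\end{proof}

For a small set $\ca G$ of objects and $X\in\ca E$, let $X_{\ca G}$ be the join
of the images of all maps from members of $\ca G$ into $X$. We say that $\ca G$
\emph{generates} when $X_{\ca G}=X$ for all $X$.

\begin{theorem}\label{thm:gen}
A total regular category in which collapses are non-trivial has a small
generating set.
\end{theorem}
\begin{proof}
Suppose that no small set generates. We choose objects $X_\alpha$ by recursion
on $\alpha<\theta$. Let $\ca G_\alpha$ consist of one representative of each
subobject of each $X_\gamma$ with $\gamma<\alpha$. This set is small by
proposition(\ref{prop:wp}), so we can choose $X_\alpha$ such that
$X'_\alpha=(X_\alpha)_{\ca G_\alpha}$ is a proper subobject of $X_\alpha$.

Let $W\in\ca E$. A regular quotient of $W$ is determined by its kernel pair,
which is a subobject of $W\times W$. So by proposition(\ref{prop:wp}) the regular
quotients of $W$ form a small set. Hence there is $\beta<\theta$ such that any
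regular quotient of $W$ which embeds in some $X_\alpha$ already embeds in some
$X_\gamma$ with $\gamma<\beta$.

For $\alpha\geq\beta$, the image of any map $W\to X_\alpha$ is therefore
isomorphic to a member of $\ca G_\alpha$, and so the map factors through
$X'_\alpha$. Thus $(X'_\alpha\mono X_\alpha)$ is transient, contrary to
lemma(\ref{lem:transient}).
\end{proof}

\begin{corollary}\label{cor:total}
\begin{enumerate}
\item A locally small elementary topos is a Grothendieck topos iff it is total.
\item A locally small abelian category with exact filtered colimits is a
Grothendieck category iff it is total.
\end{enumerate}
\end{corollary}
\begin{proof}
Both kinds of Grothendieck category are reflective in presheaves on a small
category, and so are total by the proof of proposition(\ref{prop:easy}).
Conversely, a total category of either kind is cocomplete, and has a small
generating set by example(\ref{ex:collapse}) and theorem(\ref{thm:gen}). In the
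abelian case this is the definition of a Grothendieck category. For toposes we
conclude by Giraud's theorem \cite[C2.2.8]{Joh02}.
\end{proof}

\section{The Giraud theorem for lex total objects}\label{sec:giraud}

Two lemmas allow theorem(\ref{thm:gen}) to be applied to each component of a lex
total object of $[\op\C,\CAT]$.

\begin{lemma}\label{lem:regular}
A lex total category $\ca E$ is regular and its collapses are non-trivial.
\end{lemma}
\begin{proof}
Given $f$ in $\ca E$, factor $yf$ in $\PSh{\ca E}$ as a pointwise surjection
followed by a monomorphism. The surjection is the coequaliser of its kernel
pair. Applying $L$ therefore factors $f$ as a regular epimorphism followed by a
monomorphism. These factorisations are stable under pullback, because they are
so in $\PSh{\ca E}$ and both $y$ and $L$ preserve pullbacks.

The pushout square of $yU\leftarrow yU'\to 1$ is a pullback in $\PSh{\ca E}$.
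Applying $L$ shows that the square defining $U/U'$ is a pullback, and we
conclude as in example(\ref{ex:collapse}).
\end{proof}

\begin{lemma}\label{lem:large}
Let $\ca D$ and $\ca T$ be locally small categories. If $\ca T$ is a
localisation of $\PSh{\ca D}$ then $\ca T$ is lex total.
\end{lemma}
\begin{proof}
Let $l\ladj i$ exhibit the localisation. Put $k=ly_{\ca D}$, and let
$k^*:\PSh{\ca T}\to\PSh{\ca D}$ be restriction along $k$. By adjointness
$k^*y_{\ca T}\iso i$. For $F\in\PSh{\ca T}$ and $t\in\ca T$ consider the function
\[ \PSh{\ca T}(F,y_{\ca T}t)\longrightarrow
\PSh{\ca D}(k^*F,k^*y_{\ca T}t)\iso\ca T(lk^*F,t). \]
It is bijective when $F$ is representable, since $i$ is fully faithful. Any $F$
is a pointwise colimit of representables, indexed by its category of elements,
and $k^*$ preserves pointwise colimits. So the function is always bijective.
Thus $lk^*\ladj y_{\ca T}$, and $lk^*$ preserves finite limits.
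\end{proof}

\begin{theorem}\label{thm:giraud}
Let $\C$ be a small category and let $A$ be an admissible object of the 2-topos
$[\op\C,\CAT]$. The following statements are equivalent:
\begin{enumerate}
\item $A$ is lex total.\label{gir1}
\item $A$ is a localisation of $\PSh B$ for some small $B$.\label{gir2}
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{gir2})$\Rightarrow$(\ref{gir1}) is proposition(\ref{prop:easy}).

(\ref{gir1})$\Rightarrow$(\ref{gir2}): Let $L\ladj y_A$. Each $A(c)$ is a locally
small localisation of the presheaves on the locally small category $A_c$. By
lemmas (\ref{lem:large}) and (\ref{lem:regular}) and theorem(\ref{thm:gen}), it
has a small generating set $\ca G_c$. Let $B(d)$ be the full subcategory of
$A(d)$ on the objects $u^*g$, where $u:d\to c$ and $g\in\ca G_c$. This defines a
small object $B$ with an inclusion $f:B\to A$. Each $B_c$ is a full subcategory
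of $A_c$. Call a map of $\PSh A(c)$ a \emph{$B$-isomorphism} when its restriction
to $B_c$ is invertible.

We claim that $L_c$ inverts every $B$-isomorphism. Consider first a sieve $S$ on
$(u,a)\in A_c$, where $u:d\to c$, whose inclusion is a $B$-isomorphism. The slice
of $A_c$ over $(u,a)$ is isomorphic to the slice of $A_d$ over $(1_d,a)$. So $S$
corresponds to a sieve $S'\mono y_A(a)$ in $\PSh A(d)$.

Every map $y_A(g)\to y_A(a)$ with $g\in\ca G_d$ factors through $S'$. Hence every
map $g\to a$ factors through the subobject $L_dS'$ of $a$, which must therefore
be all of $a$. Thus $y_A(t')$ is orthogonal to the inclusion of $S'$ for all
$t'\in A(d)$. For $t\in A(c)$, maps $S\to y_A(t)$ are the same as maps
$S'\to u^*y_A(t)=y_A(u^*t)$, and likewise for the maximal sieves. So each
$y_A(t)$ is orthogonal to the inclusion of $S$.

Any monic $B$-isomorphism is the pointwise colimit of its pullbacks to
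representables, and these are sieves of the kind just considered. So each
$y_A(t)$ is orthogonal to it, and $L_c$ inverts it. If $\phi$ is an arbitrary
$B$-isomorphism, then the inclusion of its image and its diagonal are monic
$B$-isomorphisms. Since $L_c$ is left exact, $L_c\phi$ is both a regular
epimorphism and a monomorphism. This proves the claim.

By proposition(\ref{prop:ran}) we have $\res_f\ladj\ran_f$. The components of
$\ran_f$ are right Kan extensions along fully faithful functors. So $\ran_f$ is
fully faithful, and the components of the unit $\eta$ are $B$-isomorphisms.

Let $H=y_A(t)$. By the claim $H$ is orthogonal to $\eta_H$, so $\eta_H$ has a
retraction $r$. The object $\ran_f\res_fH$ is also orthogonal to $\eta_H$, and
$\eta_Hr\eta_H=\eta_H$, whence $\eta_Hr=1$. Thus $\eta y_A$ is invertible.
Putting $i=\res_f\,y_A$ we have $y_A\iso\ran_f\,i$, and so $i$ is fully faithful.

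For $G:X\to\PSh B$ and $t:X\to A$ we now have natural bijections between 2-cells
\[ L\,\ran_fG\to t,\qquad \ran_fG\to y_At,\qquad
\ran_fG\to\ran_f\,it,\qquad G\to it. \]
Therefore $L\,\ran_f\ladj i$. The components of $L$ and of $\ran_f$ preserve
finite limits, so $A$ is a localisation of $\PSh B$.
\end{proof}

Taking $\C=1$ removes the size hypothesis from the theorem of Freyd and Street in
\cite{Str81}.

\begin{corollary}\label{cor:street}
A locally small category is a Grothendieck topos iff its Yoneda embedding has a
left adjoint which preserves finite limits.
\end{corollary}

\begin{example}
A locally small category is \emph{totally distributive} \cite{RW94} when there
are adjunctions $T\ladj L\ladj y$. Then $L$ preserves limits, so by
corollary(\ref{cor:street}) every totally distributive category is a Grothendieck
topos. Lucyshyn-Wright \cite{LW12} proves that the totally distributive
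categories which have a small set of generators, and for which $T$ preserves
finite limits, are exactly the injective Grothendieck toposes. The assumption on
generators may now be omitted.
\end{example}

\begin{remark}
The recursions of section(\ref{sec:gen}) use choice and excluded middle in
$\SET$. We do not know which 2-toposes beyond those of
subsection(\ref{subsec:psh}) satisfy the analogue of theorem(\ref{thm:giraud}).
\end{remark}

\section{A 2-topos whose classifying object is small}\label{sec:eff}

We now turn to the second question, working in the effective topos $\Eff$ built
over $\SET$. Recall that an \emph{assembly} is a set together with a non-empty
set of natural numbers for each element, called its realisers. A map of
assemblies is a function $h$ for which some partial recursive function sends
realisers of $x$ to realisers of $h(x)$. We need the following standard facts
\cite{Hyl82} \cite{vO08}.
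\begin{enumerate}
\item The functor $\Gamma=\Eff(1,-):\Eff\to\SET$ preserves finite limits and has
a fully faithful right adjoint $\nabla$. We denote the unit by $\eta$.
\item The objects $X$ with $\eta_X$ monic form a full subcategory equivalent to
that of assemblies. Its inclusion preserves finite limits, exponentials and
regular epimorphisms. The object $\nabla S$ is the assembly in which every number
realises every element of $S$.
\item Every object is a quotient of an assembly, and each $\nabla S$ is
projective.
\end{enumerate}
A monomorphism is \emph{dense} when $\Gamma$ inverts it.

\begin{definition}
\cite{HRR90}
A map $p:D\to X$ in $\Eff$ is
\begin{enumerate}
\item \emph{separated} when $(p,\eta_D):D\to X\times\nabla\Gamma D$ is monic.
\item \emph{discrete} when it is right orthogonal to every projection
$Z\times\nabla 2\to Z$.
\item \emph{modest} when it is separated and discrete.
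\end{enumerate}
\end{definition}

The next lemma is due to Hyland, Robinson and Rosolini. We include the short
proof.

\begin{lemma}\label{lem:modest}
\cite{HRR90}
\begin{enumerate}
\item The modest maps include all monomorphisms. They are closed under
composition, pullback, finite limits in each slice, and the dependent product
$\Pi_u$ along every map $u$ of $\Eff$.\label{mod1}
\item If $p$ is modest then the fibres of $\Gamma p$ are countable.\label{mod2}
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{mod1}): We first note that $p$ is separated iff any two maps $Z\to D$ over
$X$ which agree on a dense subobject of $Z$ are equal. Indeed two such maps are
identified by $\Gamma$, and so have the same composite with $(p,\eta_D)$. For the
converse, apply the condition to the kernel pair of $(p,\eta_D)$, in which the
diagonal is dense.

So modesty is a condition on maps into $p$, tested against dense monomorphisms
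and projections $Z\times\nabla2\to Z$. Closure under composition, pullback and
limits in slices follows at once. Both classes of test maps are stable under
pullback, so the adjunction $u^*\ladj\Pi_u$ gives closure under $\Pi_u$. A
monomorphism is clearly separated, and it is discrete because the projections are
split epimorphisms.

(\ref{mod2}): The fibre of $\Gamma p$ over $x:1\to X$ is $\Gamma(x^*D)$. By
(\ref{mod1}) the map $x^*D\to1$ is modest, so $x^*D$ is an assembly. If two of its
elements have a common realiser, then they are the values of a map
$\nabla2\to x^*D$, which is constant by discreteness. So distinct elements have
disjoint sets of realisers.
\end{proof}

In \cite{HRR90} modest maps are presented as quotients of subsets of the natural
numbers object $N$, and such a presentation exists only on a cover of the base.
The new step is to present them as subsets of $\nabla\N$ instead. This can be
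done globally.

\begin{proposition}\label{prop:embed}
Let $p:D\to X$ be separated, and let $S$ be a set into which every fibre of
$\Gamma p$ injects. Then there is a monomorphism $D\mono X\times\nabla S$ over
$X$.
\end{proposition}
\begin{proof}
Choose a function $h:\Gamma D\to S$ which is injective on each fibre of
$\Gamma p$, and let $\overline h:D\to\nabla S$ be its transpose. Suppose that
$d_1,d_2:Z\to D$ have the same composite with $(p,\overline h)$. Then $\Gamma d_1$
and $\Gamma d_2$ have the same composite with the injection $(\Gamma p,h)$, and so
they are equal. By naturality $\eta_Dd_1=\eta_Dd_2$. Since also $pd_1=pd_2$ and $p$
is separated, $d_1=d_2$.
\end{proof}

A map $p:D\to X$ is discrete iff, in $\Eff/X$, the inclusion of constants
$D\to D^{X\times\nabla2}$ is invertible. This is a condition in the internal
language, so we may form the subobject
\[ U=\{\,A\in P(\nabla\N) : \textnormal{the map $A\to A^{\nabla2}$ is a bijection}\,\} \]
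of the power object of $\nabla\N$. Let $\El\mono U\times\nabla\N$ be the
membership relation and $e:\El\to U$ its projection.

\begin{theorem}\label{thm:generic}
A map of $\Eff$ is modest iff it is a pullback of $e:\El\to U$.
\end{theorem}
\begin{proof}
The map $e$ is discrete by the definition of $U$. It is separated because
$\El\to U\times\nabla\N$ is monic and factors through $(e,\eta_{\El})$. So its
pullbacks are modest.

Conversely let $p:D\to X$ be modest. By lemma(\ref{lem:modest})(\ref{mod2}) and
proposition(\ref{prop:embed}), $D$ is a subobject of $X\times\nabla\N$ over $X$.
Its classifying map $X\to P(\nabla\N)$ factors through $U$ since $p$ is discrete,
and the pullback of $e$ along this factorisation is $p$.
\end{proof}

Let $\Omega\in\Cat(\Eff)$ be the internal full subcategory determined by $e$. Its
object of objects is $U$, and its object of arrows from $A$ to $A'$ is the
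exponential $(A')^A$. The family $e$ is a diagram on $\Omega$, and we let
$\tau:\Omega_\bullet\to\Omega$ be the corresponding discrete opfibration. Recall
from \cite{Web06} that $\Cat(\Eff)$ has the duality involution which interchanges
sources and targets.

The \emph{externalisation} of an internal category $A$ is the indexed category
$I\mapsto\Cat(\Eff)(I,A)$, where $I\in\Eff$ is regarded as a category with only
identity arrows. Following \cite{HRR90}, $A$ is \emph{strongly complete} when its
externalisation is complete. That is, the fibres have finite limits which are
preserved by reindexing, and the reindexing functors have right adjoints
satisfying the Beck--Chevalley condition. The externalisation then has limits of
all internal diagrams \cite[B2.3]{Joh02}.

\begin{theorem}\label{thm:eff}
With $\tau$ as above $\Cat(\Eff)$ is a 2-topos, and:
\begin{enumerate}
\item $\tau$ classifies exactly the discrete opfibrations whose object map is
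modest.\label{eff1}
\item For \emph{every} internal category $A$, the object $\PSh A$ is admissible
and strongly complete.\label{eff2}
\item Every admissible object is small.\label{eff3}
\item Presheaves are cocomplete.\label{eff4}
\end{enumerate}
\end{theorem}
\begin{proof}
(\ref{eff1}): By the definition of $\Omega$, an internal functor $A\to\Omega$
amounts to a map $A_0\to U$ together with an action of $A$ on the pullback of $e$
along it. Natural transformations amount to equivariant maps between these
pullbacks. So pulling back $\tau$ is fully faithful, and its essential image is as
stated by theorem(\ref{thm:generic}). In particular $\tau$ is classifying. As
$\Cat(\Eff)$ is finitely complete and cartesian closed, it is a 2-topos.

(\ref{eff2}): The duality involution does not change the underlying span of
objects of a 2-sided discrete fibration. So by (\ref{eff1}) an internal category
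$B$ is admissible iff $B_1\to B_0\times B_0$ is modest. In the internal language,
the hom from $F$ to $G$ in $\PSh A$ is a subobject of
\[ \prod_{a\in A_0}G(a)^{F(a)}. \]
Exponentials in a slice are dependent products of pullbacks. So this family is
modest by lemma(\ref{lem:modest})(\ref{mod1}), and $\PSh A$ is admissible.

By (\ref{eff1}) the externalisation of $\PSh A$ is equivalent to the indexed
category whose fibre at $I$ consists of those $I$-indexed families of internal
presheaves on $A$ whose underlying map into $I\times A_0$ is modest. The indexed
category of all families of internal presheaves on $A$ is complete. Its finite
limits are computed in $\Eff/(I\times A_0)$, and its product along $u:I\to J$ is
computed on underlying maps by $\Pi_{u\times A_0}$. By
lemma(\ref{lem:modest})(\ref{mod1}) the modest families are closed under these
operations. So $\PSh A$ is strongly complete.

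(\ref{eff3}): This is immediate from (\ref{eff2}).

(\ref{eff4}): Let $f:C\to\PSh A$ with $C$ small, and write
$R=\PSh A(f,1):\PSh A\to\PSh C$. By the proof of (\ref{eff2}), limits in $\PSh C$
are computed pointwise as in $\Eff$. Homs preserve limits, and so $R$ preserves all
indexed limits.

The domain of $R$ is a strongly complete \emph{internal} category, so the solution
set condition is automatic. By the indexed adjoint functor theorem
\cite[B2.4]{Joh02}, the externalisation of $R$ has an indexed left adjoint.
Explicitly its value at $P$ is the limit of the projection $P/R\to\PSh A$. Indexed
functors and transformations between externalisations come from internal ones, so
$R$ has a left adjoint $l$ in $\Cat(\Eff)$. For any weight $i:M\to\PSh C$, the map
$li$ is then a colimit of $f$ weighted by $i$.
\end{proof}

\begin{corollary}\label{cor:strong}
The internal category $\Omega$ of the effective topos is strongly complete and is
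not a preorder. As an object of the 2-topos above it is both small and cocomplete.
\end{corollary}
\begin{proof}
The map $1\to1$ is modest, so $1$ is admissible and therefore small. Since
$\Omega\iso\PSh1$, theorem(\ref{thm:eff}) gives all the assertions except that
$\Omega$ is not a preorder.

The natural numbers object $N$ is the assembly in which $n$ is realised only by
$n$. A map $\nabla2\to N$ is constant, and its value can be computed from any
recursive function which tracks it. So $N\iso N^{\nabla2}$ and $N\to1$ is modest.
Thus $N$ gives an object of $\Omega$, on which the identity and the successor are
distinct endomorphisms.
\end{proof}

\begin{remark}
In the language of type theory, $e:\El\to U$ is a universe in a topos which
contains $N$ and all propositions, and is closed up to isomorphism under dependent
sums and under dependent products indexed by \emph{arbitrary} types. The arguments
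of this section apply to the realisability topos of any non-trivial partial
combinatory algebra, with the underlying set of the algebra in place of $\N$.
\end{remark}

\section{Families which cannot be classified}\label{sec:noclass}

The modest maps form the stack completion of Hyland's category \cite{HRR90}, so
theorem(\ref{thm:generic}) says that this stack completion is internal. In a
Grothendieck topos the stack completion of every internal category is internal
\cite{Bun79} \cite{JT91}. One might hope that the same is true in $\Eff$, and that
separatedness can be dropped from proposition(\ref{prop:embed}). We now show that
both hopes fail.

Write $2=1+1$ in $\Eff$. A map $T\to X$ is \emph{locally a quotient of $2$} when
there are an epimorphism $X'\to X$ and an epimorphism $X'\times2\to X'\times_XT$
over $X'$. We use a theorem of Erd\H{o}s and Hajnal \cite{EH66}: for every cardinal
$\lambda$ and every $n\in\N$, there is a graph of chromatic number greater than
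$\lambda$ with no odd cycle of length at most $n$.

\begin{theorem}\label{thm:noclass}
For every object $E$ of $\Eff$ there is a map $p:T\to X$ which is locally a
quotient of $2$, and for which there is no monomorphism $T\mono X\times E$ over
$X$.
\end{theorem}
\begin{proof}
Choose an epimorphism $E'\to E$ with $E'$ an assembly, and let $\lambda$ be the
cardinality of $\Gamma E'$. For each $n$ choose a graph $G_n$ of chromatic number
greater than $\lambda$ with no odd cycle of length at most $n$. Let $V$ be the set
of vertices of the disjoint union of the $G_n$. Define assemblies as follows:
\begin{itemize}
\item $R$ consists of the pairs $(v,w)$ which are joined by a walk. The realisers
of $(v,w)$ are the lengths of such walks.
\item $R'$ consists of the pairs $((v,i),(w,j))$, with $i,j\in\{0,1\}$, such that
$v$ and $w$ are joined by a walk of some length $m\equiv i+j\pmod 2$. The realisers
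are the corresponding triples $\langle i,j,m\rangle$.
\end{itemize}
Walks can be reversed and concatenated, so $R$ and $R'$ are equivalence relations
on $\nabla V$ and $\nabla V\times2$. Let $X$ and $T$ be the quotients, and let
$p:T\to X$ be induced by the projection.

A realiser $m$ of $(v,w)\in R$ shows that $(w,j)$ is $R'$-related to $(v,i)$, where
$i\equiv j+m$ is computed from $j$ and $m$. So the map
$\nabla V\times2\to\nabla V\times_XT$ is an epimorphism, and $p$ is locally a
quotient of $2$.

Suppose that $(p,g):T\to X\times E$ is monic. Let $\sigma:\nabla V\to T$ send $v$
to the class of $(v,0)$. Since $\nabla V$ is projective, $g\sigma$ lifts to a map
$\varepsilon:\nabla V\to E'$. This colours the vertices with at most $\lambda$
colours, so each $G_n$ has adjacent vertices $v_n$ and $w_n$ with
$\varepsilon(v_n)=\varepsilon(w_n)$.

Regard these sequences as maps $v,w:\nabla\N\to\nabla V$. Maps of assemblies which
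agree on elements are equal, so $\varepsilon v=\varepsilon w$, whence
$g\sigma v=g\sigma w$. The number $1$ realises $(v_n,w_n)\in R$ for all $n$, so
$p\sigma v=p\sigma w$. Therefore $\sigma v=\sigma w$.

Equivalence relations in a topos are effective, so $n\mapsto((v_n,0),(w_n,0))$ is a
map of assemblies $\nabla\N\to R'$. Its values thus have a common realiser. That
is, there is one even number $m$ such that, for all $n$, a walk of length $m$ joins
$v_n$ to $w_n$. Adding the edge between them gives a closed walk of odd length
$m+1$ in $G_n$, which contains an odd cycle of length at most $m+1$. For $n=m+1$
this is a contradiction.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item No classifying discrete opfibration in $\Cat(\Eff)$ classifies every map of
$\Eff$ which is locally a quotient of $2$.\label{nc1}
\item The stack completion of the internal full subcategory of $\Eff$ on the
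quotients of $2$ is not equivalent to the externalisation of any internal
category.\label{nc2}
\end{enumerate}
\end{corollary}
\begin{proof}
A pullback of a map $E\to Y$ along $X\to Y$ embeds in $X\times E$ over $X$. So by
theorem(\ref{thm:noclass}) there is no map of which all the maps in question are
pullbacks. This gives (\ref{nc1}).

The stack completion in (\ref{nc2}) is the indexed category of the maps which are
locally quotients of $2$. If it were equivalent to the externalisation of $A$, then
all of these would be pullbacks of the one which corresponds to the identity of
$A_0$.
\end{proof}

\begin{thebibliography}{HRR90}

\bibitem[Bun79]{Bun79}
M.~Bunge, \emph{Stack completions and Morita equivalence for categories in a topos},
Cahiers Topologie G\'eom. Diff\'erentielle \textbf{20} (1979), 401--436.

\bibitem[EH66]{EH66}
P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of graphs and set-systems},
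Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem[Fre64]{Fre64}
P.~Freyd, \emph{Abelian categories}, Harper and Row, 1964.

\bibitem[FS95]{FS95}
P.~Freyd and R.~Street, \emph{On the size of categories},
Theory and Applications of Categories \textbf{1} (1995), 174--181.

\bibitem[Hel26]{Hel26}
J.~Helfer, \emph{Set-theoretic universes and paradoxes in 2-topoi},
arXiv:2607.28584, 2026.

\bibitem[HRR90]{HRR90}
J.M.E.~Hyland, E.P.~Robinson and G.~Rosolini,
\emph{The discrete objects in the effective topos},
Proc. London Math. Soc. (3) \textbf{60} (1990), 1--36.

\bibitem[Hyl82]{Hyl82}
J.M.E.~Hyland, \emph{The effective topos}, The L.E.J. Brouwer Centenary Symposium,
North-Holland, 1982, pp.~165--216.

\bibitem[Hyl88]{Hyl88}
J.M.E.~Hyland, \emph{A small complete category},
Ann. Pure Appl. Logic \textbf{40} (1988), 135--165.

\bibitem[Joh02]{Joh02}
P.T.~Johnstone, \emph{Sketches of an elephant: a topos theory compendium},
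2 vols., Oxford University Press, 2002.

\bibitem[JT91]{JT91}
A.~Joyal and M.~Tierney, \emph{Strong stacks and classifying spaces},
Lecture Notes in Math. \textbf{1488} (1991), 213--236.

\bibitem[LW12]{LW12}
R.B.B.~Lucyshyn-Wright, \emph{Totally distributive toposes},
J. Pure Appl. Algebra \textbf{216} (2012), 2425--2431.

\bibitem[Rob89]{Rob89}
E.~Robinson, \emph{How complete is PER?}, Proc. Fourth Annual Symposium on Logic in
Computer Science, IEEE, 1989, pp.~106--111.

\bibitem[RW94]{RW94}
R.~Rosebrugh and R.J.~Wood, \emph{An adjoint characterization of the category of sets},
Proc. Amer. Math. Soc. \textbf{122} (1994), 409--413.

\bibitem[Str81]{Str81}
R.~Street, \emph{Notions of topos},
Bull. Austral. Math. Soc. \textbf{23} (1981), 199--208.

\bibitem[SW78]{SW78}
R.~Street and R.F.C.~Walters, \emph{Yoneda structures on 2-categories},
J. Algebra \textbf{50} (1978), 350--379.

\bibitem[vO02]{vO02}
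J.~van Oosten, \emph{Realizability: a historical essay},
Math. Structures Comput. Sci. \textbf{12} (2002), 239--263.

\bibitem[vO08]{vO08}
J.~van Oosten, \emph{Realizability: an introduction to its categorical side},
Elsevier, 2008.

\bibitem[Web06]{Web06}
M.~Weber, \emph{Strict 2-toposes}, arXiv:math/0606393, 2006. Published as
\emph{Yoneda structures from 2-toposes}, Appl. Categ. Structures \textbf{15} (2007),
259--323.

\end{thebibliography}
\end{document}
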